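\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[The wedge problem in positive characteristic]
{The wedge problem for surface singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

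\begin{abstract}
Lejeune-Jalabert asked whether a wedge on a normal surface singularity,
centered at an arc transverse to an exceptional curve at a general point,
lifts to the minimal resolution. We show that the answer is negative in
every positive characteristic, already for rational singularities and for
hypersurfaces. For quasi-homogeneous singularities with essential central
curve, we prove that all such wedges lift if and only if the canonical
module is nonzero in every degree which is a power of the characteristic.
For rational double points, they all lift if and only if the characteristic
is good for the Dynkin diagram. For an arbitrary normal surface singularity,
we give a sharp bound, read off from the intersection matrix, on the
characteristics in which lifting can fail.
\end{abstract}

\maketitle

\section{Introduction}

A normal surface singularity $X$ has a minimal resolution $Y\to X$, and
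Nash \cite{Na95} proposed to recover its exceptional curves, the
\emph{essential divisors}, from the arcs through the singular point. Each
essential divisor determines an irreducible family of arcs, and the Nash
problem asks whether these families are pairwise incomparable. To study how
an arc can move from one family to another, Lejeune-Jalabert \cite{LJ80}
introduced \emph{wedges}, that is, morphisms $\Spec k[[s,t]]\to X$, seen as
deformations of the \emph{special arc} $s=0$. She raised the following
question (see also \cite{LJR99}), which we call the \emph{wedge problem}.

\begin{quote}
Assume that the special arc of a wedge is transverse to an essential divisor
$E$ at a general point of $E$. Does the wedge lift to $Y$?
\end{quote}

Much of the later work on the Nash problem was organized around this
question. Gonzalez-Sprinberg and Lejeune-Jalabert \cite{GSLJ97} studied it
for smooth arcs, and Lejeune-Jalabert and Reguera \cite{LJR99} answered it
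positively for sandwiched singularities. Reguera \cite{Re06} proved that the
Nash problem is equivalent to a variant in which the special arc is the
generic point of its family, and non-uniruled divisors were then treated in
\cite{LJR12}. In characteristic zero, Fern\'andez de Bobadilla \cite{FdB12}
showed that if one transverse arc deforms into another family, then all of
them do. The solution of the Nash problem for surfaces by Fern\'andez de
Bobadilla and Pe Pereira \cite{FdBPP12} consists in excluding such a
deformation. De Fernex and Docampo \cite{dFD16} gave a second proof, which
extends to terminal valuations in any dimension.

Neither proof applies in characteristic $p>0$. As explained in
\cite[Remark 1.4]{dFD16}, one would need to control the wild ramification of
the wedge. An approach by lifting to characteristic zero is explored in
\cite{No18}, and de Fernex and Wang \cite{dFW25} solved the Nash problem for
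rational double points in all characteristics. To our knowledge the wedge
problem itself has remained open in positive characteristic, even for
rational double points.

\subsection{Results on the wedge problem}
Let $k$ be an algebraically closed field of characteristic $p>0$. We say that
an essential divisor $E$ has the \emph{lifting property} if every wedge whose
special arc is transverse to $E$ lifts to $Y$. We say that $X$ has the
lifting property if all its essential divisors do. We say that lifting
\emph{fails generically along $E$} if, for all but finitely many points
$y\in E$, there is a wedge which does not lift to $Y$ and whose special arc
is transverse to $E$ at $y$. Finally, a wedge is \emph{pointed} if it maps
$\{t=0\}$ to the singular point. The pointed wedges are the ones relevant to
the Nash problem.

Our first result answers the wedge problem negatively.

\begin{theorem}\label{thm:negative}
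For every prime $p$, there is a rational surface singularity over $k$ with an
essential divisor along which lifting fails generically, even for pointed
wedges. There is also a normal hypersurface singularity with this property.
\end{theorem}

The examples are quasi-homogeneous, which is the setting of \cite{LJ80}. In
this setting we can say exactly when lifting fails.

\begin{theorem}\label{thm:graded}
Let $A=\bigoplus_{m\geq0}A_m$ be a finitely generated normal graded
$k$-domain of dimension two, with $A_0=k$ and $\gcd\{m: A_m\neq0\}=1$. Let
$X$ be the spectrum of its completion at the vertex, and let $\omega_A$ be
its graded canonical module. Assume that the central curve is essential, or
equivalently that $(\omega_A)_1\neq0$. Then $X$ has the lifting property if
and only if
\[
(\omega_A)_{p^j}\neq0\quad\text{for all } j\geq1.
\]
If this condition does not hold, lifting fails generically along the central
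curve.
\end{theorem}

The positive half of Theorem \ref{thm:graded} comes from a numerical
criterion valid for all normal surface singularities (Theorem
\ref{thm:criterion}). It has the following consequence.

\begin{theorem}\label{thm:bound}
Let $X$ be a normal surface singularity and $E$ an essential divisor. Let $M$
be the intersection matrix of a good resolution, chosen as in Subsection
\ref{ss:res}. Assume that
\[
p>-(M^{-1})_{E,F}
\]
for every rational exceptional curve $F$ which meets the other exceptional
curves in at least three points. Then $E$ has the lifting property.
\end{theorem}

For every $p$, the statement becomes false if equality is allowed; see
Subsection \ref{ss:rationalexample}.

\subsection{Rational double points}
Recall that the \emph{bad primes} are $2$ for the diagrams $D_n$, are $2,3$
for $E_6$ and $E_7$, and are $2,3,5$ for $E_8$. There are none for $A_n$. All
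other primes are \emph{good}. In bad characteristic one diagram corresponds
to several singularities \cite{Ar77}, not all of them quasi-homogeneous. The
next result covers them all.

\begin{theorem}\label{thm:rdp}
A rational double point over $k$ has the lifting property if and only if $p$
is good for its Dynkin diagram. If $p$ is bad, lifting fails generically
along the trivalent curve.
\end{theorem}

Since the Nash problem has a positive answer for these singularities
\cite{dFW25}, the two problems have different answers in characteristic $p$.
We also show that every strongly $F$-regular surface singularity has the
lifting property (Corollary \ref{cor:Fregular}).

\subsection{An application}
For Brieskorn singularities, Theorem \ref{thm:graded} becomes a finite
computation in a numerical semigroup.

\begin{theorem}\label{thm:brieskorn}
Let $a,b,c\geq2$ be pairwise coprime integers. Let $\Gamma$ be the monoid
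generated by $bc$, $ca$ and $ab$, and set $\alpha=abc-bc-ca-ab$. Assume that
$\alpha+1\in\Gamma$. Then the singularity
\[
x^a+y^b+z^c=0
\]
has the lifting property if and only if $\alpha+p^j\in\Gamma$ for all
$j\geq1$. Otherwise lifting fails generically along the central curve, even
for pointed wedges.
\end{theorem}

For instance, $x^3+y^5+z^7=0$ fails to have the lifting property exactly in
characteristics $2,3,5,7,13$ and $19$. So $p$ need not divide any exponent.

\subsection{Strategy of proof}
After a base change, a wedge which does not lift is resolved by a tree of
projective lines mapping to the exceptional locus. As in \cite{LJR12}, these
lines can only dominate rational curves. We count the special points of the
tree with the Riemann--Hurwitz formula. This is an algebraic form of the
Euler characteristic estimate of \cite{FdBPP12}. Wild ramification does no
harm in this count. We reach a contradiction unless some line maps
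\emph{inseparably} onto a curve of valence at least three.

We then pull back a suitable anti-nef $\bQ$-divisor to the tree. Its slopes
decrease as one moves away from the special arc. Rounding them on the
inseparable line gives an inequality between the degree of inseparability
and the intersection matrix.

For quasi-homogeneous singularities, this inequality is exactly what one
needs to write down a wedge whose projection to the central curve is a power
of Frobenius. For the remaining rational double points we use Artin's smooth
coverings \cite{Ar77} instead.

\subsection{The remaining cases}
When the central curve of a quasi-homogeneous singularity is not essential,
we only obtain a sufficient condition for lifting. Our results also do not
give counterexamples to the Nash problem. The arcs we construct pass through
general points of $E$, but their higher order jets need not be general.

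\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the notation and constructs a semistable
model of a wedge. Section \ref{sec:lifting} proves the numerical criterion
and Theorem \ref{thm:bound}. Section \ref{sec:graded} proves Theorem
\ref{thm:graded}, and Section \ref{sec:rdp} proves Theorem \ref{thm:rdp}.
Section \ref{sec:examples} contains the examples, with the proofs of Theorems
\ref{thm:negative} and \ref{thm:brieskorn}.

\subsection{General notation}
The field $k$ is algebraically closed of characteristic $p>0$. A \emph{normal
surface singularity} is a scheme $X=\Spec R$, where $R$ is a complete,
normal, non-regular Noetherian local $k$-algebra of dimension two with
residue field $k$. Its closed point is $o$. We set $S=\Spec k[[s,t]]$.
Rounding of $\bQ$-divisors is done coefficientwise.

\section{Essential divisors, transverse arcs and wedges}\label{sec:prelim}

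\subsection{Resolutions}\label{ss:res}
We refer to \cite{Li69} for intersection theory on resolutions. Let $Y\to X$
be the minimal resolution. One has $K_Y\cdot E\geq0$ for every essential
divisor $E$.

Blowing up only above the singular points of the reduced exceptional locus of
$Y$, we obtain a \emph{good resolution} $V\to Y\to X$, whose reduced
exceptional divisor $\Delta$ has simple normal crossings. If $Y$ already has
this property, we take $V=Y$. We identify essential divisors with their
strict transforms. The morphism $V\to X$ is the blow-up of an ideal
$\mathfrak a$ cosupported at $o$.

For a component $F$ of $\Delta$, let $\Sigma_F$ be the set of points where
$F$ meets the other components. We call $F$ a \emph{rupture curve} if it is
rational and $|\Sigma_F|\geq3$.

\subsection{Numerical invariants}
Let $F$ be a component of $\Delta$. Since the intersection matrix $M$ is
negative definite and $\Delta$ is connected, there is a unique $\bQ$-divisor
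\[
F^\sharp=\sum_{F'}c_{F,F'}F'
\quad\text{with}\quad c_{F,F}=1
\quad\text{and}\quad F^\sharp\cdot F'=0\ \text{ for }F'\neq F,
\]
and all its coefficients are positive. The number
$\varepsilon_F=-F^\sharp\cdot F$ is positive, and
\begin{equation}\label{eq:inverse}
c_{F,E}/\varepsilon_F=-(M^{-1})_{E,F}.
\end{equation}
For $y\in\Sigma_F$, set $c_y=c_{F,F'}$, where $F'$ is the other component
through $y$. For an integer $q\geq1$, set
\[
h_F(q)=-qF^2-\sum_{y\in\Sigma_F}\fl{qc_y}.
\]

\subsection{Arcs and wedges}
An \emph{arc} is a local $k$-morphism $\gamma\colon\Spec k[[t]]\to X$. A
nonconstant arc lifts uniquely to every resolution. If $L$ is an exceptional
$\bQ$-divisor, we write $\ord_\gamma(L)$ for the order of its pull-back by
this lift.

\begin{definition}
A nonconstant arc $\gamma$ is \emph{transverse} to an essential divisor $E$
if, on $Y$, one has $\ord_\gamma(E)=1$ and $\ord_\gamma(E')=0$ for every
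other essential divisor $E'$. It is transverse \emph{at $y$} if its lift is
centered at $y\in E$.
\end{definition}

The point $y$ is then a smooth point of the exceptional locus. Hence
$V\to Y$ is an isomorphism above $y$, and
\begin{equation}\label{eq:transverse}
\ord_\gamma(\Delta)=1,\qquad \ord_\gamma(K_{V/Y})=0,\qquad
\ord_\gamma(F^\sharp)=c_{F,E}.
\end{equation}

A \emph{wedge} is a local $k$-morphism $\Phi\colon S\to X$. Its \emph{special
arc} is its restriction to $\{s=0\}$, and we always assume that this arc is
nonconstant. Then $\Phi$ lifts to $V$ if and only if $\mathfrak a\cO_S$ is
invertible. A \emph{base change} of $\Phi$ is its composition with the finite
flat morphism $\Spec k[[s',t]]\to S$ given by a finite extension
$k[[s]]\subset k[[s']]$. It has the same special arc. By faithful flatness,
it lifts to $V$ if and only if $\Phi$ does.

\subsection{Semistable models of a wedge}
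The following is a form of semistable reduction in genus zero. We include a
proof to make clear that no tameness assumption is needed.

\begin{lemma}\label{lem:model}
Let $\Phi$ be a wedge which does not lift to $V$. After a base change, there
are a regular scheme $Z$, a proper birational morphism $Z\to S$, and a lift
$\varphi\colon Z\to V$ of $\Phi$, with the following properties.
\begin{enumerate}
\item The divisor of $s$ on $Z$ is $T+\sum_{G\in\cG}G$, where $T$ is the
strict transform of $\{s=0\}$ and each $G$ is isomorphic to $\bP^1$. It is
reduced with simple normal crossings, and its dual graph is a tree in which
$T$ has a single neighbor $G_0$.
\item The set $\varphi^{-1}(\Delta)$ is the union of the curves $G\in\cG$ and
of disjoint curves $H_1,\dots,H_n$, with $n\geq0$. Each $H_i$ meets $\dv(s)$
transversally, at a single smooth point of $\dv(s)$.
\item Call a point of $G\in\cG$ \emph{special} if it is a double point of
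$\dv(s)$ or lies on some $H_i$. Then every $G$ contracted by $\varphi$ has at
least two special points, and some $G$ is not contracted.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be nonzero generators of $\mathfrak a\cO_S$. By
Weierstrass preparation and a base change, we may assume that each $g_i$ is
the product of a unit, a power of $s$, and factors $t-a$ with $a$ in a finite
nonempty set $\mathcal A\subset sk[[s]]$.

For $a\in\mathcal A$ and $\theta\geq0$, let $v_{a,\theta}$ be the monomial
valuation which gives weights $1$ and $\theta$ to $s$ and $t-a$. The function
$\mu_a(\theta)=\min_i v_{a,\theta}(g_i)$ is piecewise affine, with finitely
many break points, all rational. Replacing $s$ by $s^N$ multiplies them by
$N$, so we may assume that they are integers.

Blow up $l$ times in succession the closed points of the strict transforms of
the sections $\{t=a\}$, $a\in\mathcal A$. We take $l$ greater than all the
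break points, and large enough for these sections to become disjoint. Every
center is a smooth point of $\dv(s)$, so the resulting scheme $Z$ satisfies
(1). The components of $\dv(s)$ correspond to the valuations $v_{a,j}$ with
$0\leq j\leq l$.

The divisors of the $g_i$ are supported on the normal crossing divisor formed
by $\dv(s)$ and the sections. So $\mathfrak a\cO_Z$ is invertible away from
the double points of this divisor, and at a double point each $g_i$ is a
monomial times a unit. Up to scaling, the monomial valuations at such a point
are the $v_{a,\theta}$, for one $a$ and for $\theta$ in an interval $[j,j+1]$
or $[l,\infty)$. On this interval $\mu_a$ is affine, so it is computed
throughout by a single $g_i$, which therefore divides the others. Hence
$\mathfrak a\cO_Z$ is invertible and $\varphi$ exists. The one-dimensional
components of $\Phi^{-1}(o)$ are among the sections, which gives (2).

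If $\varphi$ contracted every $G$, it would map $Z$ into an affine open
subset of $V$. Since $H^0(Z,\cO_Z)=k[[s,t]]$, the wedge would lift. So some
$G$ is not contracted. Finally, suppose that a contracted $G$ has a single
special point. Then it is a leaf of the tree, hence a $(-1)$-curve, and it
meets no $H_i$. We may blow it down without affecting (1) and (2). After
finitely many such steps we obtain (3).
\end{proof}

\section{Lifting wedges to the minimal resolution}\label{sec:lifting}

In the first two subsections, $\Phi$ is a wedge whose special arc $\gamma$ is
transverse to an essential divisor $E$, and which does not lift to $Y$. It
does not lift to $V$ either, and we use the notation of Lemma
\ref{lem:model}. The restriction of $\varphi$ to $T$ is the lift of $\gamma$.

Suppose that $G\in\cG$ dominates a component $F$ of $\Delta$. Then
$F\simeq\bP^1$ by L\"uroth's theorem. The map $u\colon G\to F$ is a Frobenius
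morphism of some degree $q\geq1$, followed by a separable map of some degree
$\delta$. We write its ramification index at $z\in G$ as $qe_z$. The
Riemann--Hurwitz formula for the separable part gives
\begin{equation}\label{eq:RH}
\sum_{z\in G}(e_z-1)\leq2\delta-2.
\end{equation}

\subsection{Existence of an inseparable component}

\begin{proposition}\label{prop:inseparable}
Some $G\in\cG$ is mapped inseparably onto a rupture curve.
\end{proposition}

\begin{proof}
Set $B=\sum_{G\in\cG}\varphi_*G$. Let $L$ be a divisor supported on $\Delta$,
and write $\varphi^*L=L_0+\sum_i l_iH_i$, where $L_0$ is supported on the
curves of $\cG$. One has $L_0\cdot\dv(s)=0$ and $L_0\cdot T=\ord_\gamma(L)$.
Hence
\[
L\cdot B=\varphi^*L\cdot\sum_{G\in\cG}G=\sum_{i=1}^n l_i-\ord_\gamma(L).
\]
By \eqref{eq:transverse}, this gives $\Delta\cdot B\geq n-1$ and
$K_{V/Y}\cdot B\geq0$. Since $K_Y$ is nef over $X$, we get
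\begin{equation}\label{eq:lower}
(K_V+\Delta)\cdot B\geq n-1.
\end{equation}

Let $n_G$ be the number of special points of $G$. The divisor $\dv(s)$ has
$|\cG|$ double points, and all but one lie on two curves of $\cG$. Therefore
\begin{equation}\label{eq:euler}
\sum_{G\in\cG}(n_G-2)=n-1.
\end{equation}

Assume that the proposition is false. We claim that
\begin{equation}\label{eq:local}
n_G-2\geq(K_V+\Delta)\cdot\varphi_*G\quad\text{for all }G\in\cG.
\end{equation}
If $G$ is contracted, this is Lemma \ref{lem:model}(3). Suppose that
$u\colon G\to F$ is dominant. If $u(z)$ lies on another component $F'$, then
$\varphi^*F'$ is an effective divisor which passes through $z$ and does not
contain $G$. So $z$ is special. Using \eqref{eq:RH}, we obtain
\[
n_G-2\geq|u^{-1}(\Sigma_F)|-2\geq\delta(|\Sigma_F|-2)
\geq q\delta(|\Sigma_F|-2).
\]
The last inequality holds because $q=1$ or $|\Sigma_F|\leq2$. By adjunction,
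the right-hand side equals $(K_V+\Delta)\cdot\varphi_*G$. This proves
\eqref{eq:local}.

Now choose a non-contracted $G$ as close as possible to $T$. The curves
between $T$ and $G$ are contracted, so the double point of $G$ in the
direction of $T$ maps to the center of the lift of $\gamma$. This center is a
smooth point of $\Delta$. Thus $G$ has a special point outside
$u^{-1}(\Sigma_F)$, and \eqref{eq:local} is strict for this $G$. Summing over
$\cG$ and using \eqref{eq:euler}, we find $n-1>(K_V+\Delta)\cdot B$. This
contradicts \eqref{eq:lower}.
\end{proof}

\subsection{The numerical criterion}

\begin{theorem}\label{thm:criterion}
Assume that an essential divisor $E$ does not have the lifting property. Then
there are a rupture curve $F$ and a power $q>1$ of $p$ such that
\[
q\,\varepsilon_F\leq c_{F,E}\qquad\text{and}\qquad h_F(q)\leq\ce{c_{F,E}}.
\]
\end{theorem}

\begin{proof}
Let $F$ be a rupture curve given by Proposition \ref{prop:inseparable}, and
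write
\[
P=\varphi^*F^\sharp=\sum_{G\in\cG}a(G)\,G+\sum_i m_iH_i,\qquad m_i\geq0.
\]
Set $a(T)=0$. We root the tree at $T$. For $G\in\cG$ with parent $G^-$,
define the \emph{slope} $\sigma(G)=a(G)-a(G^-)$.

The $\bQ$-divisor $P-a(G)\dv(s)$ does not contain $G$. Let $Q_G$ be its
restriction to $G$. Its coefficient is $-\sigma(G)$ at $G\cap G^-$, is
$\sigma(G')$ at $G\cap G'$ for each child $G'$ of $G$, is $m_i$ at
$G\cap H_i$, and is zero elsewhere. Moreover
$\deg Q_G=F^\sharp\cdot\varphi_*G\leq0$. Hence
\[
\sigma(G)\geq\sum_{G'\text{ child of }G}\sigma(G').
\]
By induction from the leaves, all slopes are nonnegative. It follows that
they do not increase as one moves away from $T$. By \eqref{eq:transverse},
one has $\sigma(G_0)=a(G_0)=c_{F,E}$. So $Q_G$ has at most one negative
coefficient, and this coefficient is at least $-c_{F,E}$. In particular
\begin{equation}\label{eq:Q}
\deg Q_G\geq-c_{F,E}\qquad\text{and}\qquad\deg\fl{Q_G}\geq-\ce{c_{F,E}}.
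\end{equation}

Now take $G$ such that $u\colon G\to F$ is dominant with $q>1$. Then
$\deg Q_G=-q\delta\varepsilon_F$, and the first inequality of the theorem
follows from \eqref{eq:Q}.

Since $G$ dominates $F$, the number $a(G)$ is the coefficient of $G$ in
$\varphi^*F$, so it is an integer. Thus
\[
Q_G=N+\sum_{y\in\Sigma_F}c_y\,u^*[y],
\]
where $N=(\varphi^*F-a(G)\dv(s))|_G$ is an integral divisor of degree
$q\delta F^2$. For a real number $x$ and an integer $e\geq1$, one has
$\fl{ex}\leq e\fl{x}+e-1$. Together with \eqref{eq:RH}, this gives
\[
\deg\fl{Q_G}=q\delta F^2+\sum_{y\in\Sigma_F}\ \sum_{u(z)=y}\fl{e_z\,qc_y}
\leq-\delta h_F(q)+2\delta-2.
\]
By \eqref{eq:Q}, we obtain $\ce{c_{F,E}}\geq2+\delta(h_F(q)-2)$. If
$h_F(q)\geq2$, the right-hand side is at least $h_F(q)$. If $h_F(q)\leq1$,
then $h_F(q)\leq\ce{c_{F,E}}$ because $c_{F,E}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
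If $E$ does not have the lifting property, Theorem \ref{thm:criterion} and
\eqref{eq:inverse} give $p\leq q\leq-(M^{-1})_{E,F}$ for some rupture curve
$F$.
\end{proof}

\subsection{Star-shaped singularities}\label{ss:star}
We say that $X$ is \emph{star-shaped} if the exceptional locus of $Y$ has
simple normal crossings and consists of a \emph{central curve} $F$ and of
disjoint chains of rational curves, the \emph{legs}, each attached to $F$ at
one point by one of its ends. Write $F^2=-b$. Let $-b_1,\dots,-b_l$ be the
self-intersections along the $i$-th leg, starting next to $F$. Then
$b_j\geq2$, and we let $n_i/a_i=[b_1,\dots,b_l]$ be the Hirzebruch--Jung
continued fraction, in lowest terms.

The coefficients $c_j$ of $F^\sharp$ along this leg satisfy
$c_{j-1}+c_{j+1}=b_jc_j$, with $c_0=1$ and $c_{l+1}=0$. Hence $c_1=a_i/n_i$.
The sequence $(c_j)$ is convex, so all its terms are at most $1$. In
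particular $\ce{c_{F,E}}=1$ for every essential divisor $E$, and
\begin{equation}\label{eq:star}
h_F(q)=qb-\sum_i\fl{qa_i/n_i}.
\end{equation}
Only $F$ can be a rupture curve, so Theorem \ref{thm:criterion} gives the
following.

\begin{corollary}\label{cor:star}
Let $X$ be star-shaped. Assume that the central curve $F$ is not a rupture
curve, or that $h_F(p^j)\geq2$ for all $j\geq1$. Then $X$ has the lifting
property.
\end{corollary}

\section{Quasi-homogeneous singularities}\label{sec:graded}

\subsection{Graded rings and $\bQ$-divisors}
Let $A$ be a graded ring as in Theorem \ref{thm:graded}, for the moment with
no assumption on $\omega_A$. By \cite{De88} (see also \cite{Pi77}), there are
a smooth projective curve $C$ and a $\bQ$-divisor $D=\sum d_iP_i$ of positive
degree on $C$ such that
\[
A=\bigoplus_{m\geq0}H^0(C,\fl{mD})\,\tau^m.
\]
Conversely, every such pair $(C,D)$ defines such a ring. By \cite{Wa81}, one
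has $(\omega_A)_m=H^0(C,K_C+\ce{mD})$. If $g$ is the genus of $C$, the
Riemann--Roch theorem gives
\begin{equation}\label{eq:omega}
\dim(\omega_A)_m=g-1+\deg\ce{mD}\qquad(m\geq1).
\end{equation}

We recall the standard resolution. The relative spectrum over $C$ of
$\bigoplus_{m\geq0}\cO_C(\fl{mD})\tau^m$ is proper and birational over
$\Spec A$. Its exceptional locus is the \emph{central curve} $F\simeq C$.
Over $C\setminus\Supp D$ it is a trivial line bundle with coordinate $\tau$.
Near the fiber over $P_i$, it is \'etale over the toric surface whose cone is
spanned by $(0,1)$ and $(1,d_i)$. Resolving these toric singularities
minimally gives a resolution which maps to $C$, with one leg for each
$d_i\notin\bZ$. The ray next to $(0,1)$ is spanned by $(1,\ce{d_i})$, so
\[
F^2=-\deg\ce{D},\qquad a_i/n_i=\ce{d_i}-d_i.
\]
This resolution is minimal unless $g=0$ and $\deg\ce{D}=1$. By
\eqref{eq:omega}, the central curve is therefore essential if and only if
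$(\omega_A)_1\neq0$. We assume this from now on. Then $X$ is star-shaped, and
\eqref{eq:star} becomes
\begin{equation}\label{eq:hD}
h_F(q)=\deg\ce{qD}.
\end{equation}

\subsection{Frobenius wedges}

\begin{proposition}\label{prop:frobenius}
Assume that $C=\bP^1$ and that $\deg\ce{qD}=1$ for some power $q$ of $p$.
Then for every $y\in C\setminus\Supp D$, there is a wedge which does not lift
to $Y$ and whose special arc is transverse to $F$ at $y$. If $qD$ is not
integral, the wedge can be chosen pointed.
\end{proposition}

\begin{proof}
Choose a coordinate $x$ on $C$ with a pole at $y$. Let $x_i\in k$ be its
value at $P_i$, and set $\ell_i=t-x_i^{1/q}s$. Define a homomorphism
$k(x)[\tau]\to k(s,t)$ by
\[
x\longmapsto(t/s)^q,\qquad \tau\longmapsto\prod_i\ell_i^{\ce{qd_i}}.
\]
The image of $\tau$ is homogeneous of degree $\deg\ce{qD}=1$. In particular
this homomorphism is injective.

Set $N_m=\sum_i\fl{md_i}$. The elements of $A_m$ are the $f\tau^m$ with
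$f=w(x)\prod_i(x-x_i)^{-\fl{md_i}}$, where $w$ is a polynomial of degree at
most $N_m$. Since $x-x_i$ maps to $(\ell_i/s)^q$, the image of $f\tau^m$ is
\begin{equation}\label{eq:image}
s^{qN_m}\,w(t^q/s^q)\prod_i\ell_i^{\,m\ce{qd_i}-q\fl{md_i}}.
\end{equation}
The exponent of $\ell_i$ is at least $m(\ce{qd_i}-qd_i)\geq0$. So
\eqref{eq:image} is a homogeneous polynomial of degree $m$. We obtain a
graded homomorphism $A\to k[s,t]$ and, by completion, a wedge $\Phi$.

At $s=0$, the polynomial \eqref{eq:image} equals $f(y)t^m$. So the special
arc lifts to the fiber of $Y\to C$ over $y$, with $\tau=t$. It is therefore
transverse to $F$ at $y$.

If $\Phi$ lifted to $Y$, composing with $Y\to C$ would extend the rational
function $(t/s)^q$ to a morphism $S\to\bP^1$. This is impossible.

Finally, suppose that $qd_i\notin\bZ$ for some $i$. We may choose $x$ so that
$x_i=0$. Then $\ell_i=t$ divides \eqref{eq:image} for all $m>0$, so $\Phi$ is
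pointed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
If $g>0$, then $(\omega_A)_m\neq0$ for all $m\geq1$ by \eqref{eq:omega}, and
$X$ has the lifting property by Corollary \ref{cor:star}.

Let $g=0$. By \eqref{eq:omega} and \eqref{eq:hD}, one has
$\dim(\omega_A)_q=h_F(q)-1=\deg\ce{qD}-1$. If this number is positive for all
powers $q$ of $p$, we apply Corollary \ref{cor:star}. Otherwise we apply
Proposition \ref{prop:frobenius}.
\end{proof}

\begin{remark}\label{rem:closure}
For an essential divisor $E$, let $N_E$ be the closure, in the arc scheme of
$\Spec A$, of the set of nonconstant arcs whose lift is centered on $E$. A
pointed wedge as above defines a $k((s))$-arc through the vertex, which lies
in some $N_E$. On $N_F$, every element of $A_m$ has order at least $m$. If
our arc were in $N_F$, each polynomial \eqref{eq:image} would be a scalar
multiple of $t^m$, which contradicts injectivity. So $E\neq F$, and the
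special arc, although transverse to $F$, lies in $N_E$.
\end{remark}

\section{Coverings of degree $p$ and rational double points}\label{sec:rdp}

\subsection{Good characteristic}

\begin{lemma}\label{lem:platonic}
Let $X$ be star-shaped with a rational central curve and three legs. Assume
that one of the following holds:
\begin{enumerate}
\item $(n_1,n_2,n_3)=(2,2,n)$ and $p\neq2$;
\item $(n_1,n_2,n_3)=(2,3,n)$ with $n\in\{3,4,5\}$, and $p$ does not divide
$6n$.
\end{enumerate}
Then $X$ has the lifting property.
\end{lemma}

\begin{proof}
Let $q$ be a power of $p$. Since $b\geq2$ and $a_i\leq n_i-1$, formula
\eqref{eq:star} gives
\[
h_F(q)\geq\ce{q/n_1}+\ce{q/n_2}+\ce{q/n_3}-q.
\]
In case (1), the right-hand side is $1+\ce{q/n}\geq2$. In case (2), no $n_i$
divides $q$, so it is at least $(q+1)\sum_i1/n_i-q$. This is greater than
$1$, because $\sum_i1/n_i>1$. We conclude by Corollary \ref{cor:star}.
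\end{proof}

\begin{corollary}\label{cor:Fregular}
Every strongly $F$-regular normal surface singularity has the lifting
property.
\end{corollary}

\begin{proof}
By Hara's classification \cite{Ha98}, either the exceptional locus of $Y$ is
a chain of smooth rational curves, or $X$ satisfies the hypotheses of Lemma
\ref{lem:platonic}. A chain contains no rupture curve, so Theorem
\ref{thm:criterion} settles the first case.
\end{proof}

\subsection{Smooth coverings of degree $p$}
The next construction does not use a grading.

\begin{proposition}\label{prop:cover}
Let $X$ be a rational surface singularity. Assume that there is a finite
$k$-morphism $\psi\colon X'=\Spec k[[u,v]]\to X$ of degree $p$, whose
function field extension is Galois or purely inseparable. Let $F$ be an
essential divisor which meets at least three others. Then lifting fails
generically along $F$.
\end{proposition}

\begin{proof}
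Since $X$ is rational, the essential divisors form a tree of smooth rational
curves, and those different from $F$ can be contracted \cite{Ar62,Li69}. We
obtain a normal surface $W$, proper over $X$, with a single exceptional curve
$F_W$ and at least three singular points. Since $H^1(W,\cO_W)=0$, the curve
$F_W$ has arithmetic genus zero, so it is smooth. Consequently $F_W$ is not a
Cartier divisor at any singular point of $W$.

Let $W'$ be the normalization of $W$ in the function field of $X'$. It is
proper and birational over $X'$, and the induced morphism
$\psi\colon W'\to W$ is finite of degree $p$. The exceptional curves of
$W'\to X'$ are the components of $\psi^{-1}(F_W)$. By our assumption on the
field extension, they all have the same ramification index $e$, and $e$
divides $p$.

We claim that $e=1$. Otherwise $e=p$, there is a single exceptional curve
$F'$, and $F'\to F_W$ is finite and birational, hence an isomorphism. Blow up
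the successive centers of the valuation $\ord_{F'}$, starting from $X'$,
until $F'$ appears. It is the last exceptional curve, so it meets the others
in at most two points. Contracting the others gives a normal surface with at
most two singular points. This surface is $W'$, since by Zariski's main
theorem a normal proper modification of $X'$ is determined by the valuations
of its exceptional curves. So some singular point $w$ of $W$ has as its only
preimage a regular point $w'$ of $W'$. The norm of a local equation of $F'$
at $w'$ is a local equation of $\psi_*F'=F_W$ at $w$. This is a
contradiction, and the claim follows.

For all but finitely many $y\in F_W$, the surface $W$ is regular at $y$, and
$y$ has a preimage $y'$ at which both $W'$ and the reduced divisor
$\psi^*F_W$ are regular. Take an arc on $W'$ transverse to this divisor at
$y'$. Its image $\gamma$ in $X$ is transverse to $F$ at $y$. Its image in
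$X'$ is a nonconstant arc $(u(t),v(t))$, and by symmetry we may assume that
$v(t)\neq0$. The wedge
\[
\Phi(s,t)=\psi\bigl(u(t)+s,\ v(t)\bigr)
\]
has special arc $\gamma$, and $\Phi^{-1}(o)$ is the closed point of $S$. If
$\Phi$ lifted to $Y$, the pull-back of $F$ would be a nonempty Cartier
divisor on $S$ contained in $\Phi^{-1}(o)$. This is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rdp}}
Assume that $p$ is good. The diagram $A_n$ has no rupture curve, so Theorem
\ref{thm:criterion} applies. The other diagrams are covered by Lemma
\ref{lem:platonic}.

Assume that $p$ is bad. We first treat the cases $(D_4,\,p=2)$,
$(E_6,\,p=3)$ and $(E_8,\,p=5)$. By Artin \cite{Ar77}, there are exactly two
singularities in each case. The singularities $D_4^1$, $E_6^1$ and $E_8^1$
are quotients of $\Spec k[[u,v]]$ by a group of order $p$. The singularities
$D_4^0$, $E_6^0$ and $E_8^0$ have the equations
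\[
z^2+x^2y+xy^2=0,\qquad z^3+x^2+y^4=0,\qquad z^5+x^2+y^3=0.
\]
Each of these has the form $z^p=f(x,y)$, so $k[[x^{1/p},y^{1/p}]]$ is a
purely inseparable extension of degree $p$ of the local ring. In all six
cases, Proposition \ref{prop:cover} shows that lifting fails generically
along the trivalent curve $F$.

In general, the diagram of $X$ contains $D_4$, $E_6$ or $E_8$, according as
$p=2$, $3$ or $5$. Contracting this subdiagram gives a factorization
$Y\to Y_1\to X$, where $Y_1$ has a rational double point of that type. Let
$X_1$ be the spectrum of its complete local ring. The minimal resolution of
$X_1$ is $Y\times_{Y_1}X_1$.

For general $y\in F$, take a non-lifting wedge $\Phi_1$ on $X_1$ whose
special arc is transverse to $F$ at $y$. The induced wedge $\Phi$ on $X$ also
has its special arc transverse to $F$ at $y$. Suppose that $\Phi$ lifts to
$Y$. The two resulting morphisms $S\to Y_1$ agree at the generic point, so
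they are equal. Then $\Phi_1$ lifts to $Y\times_{Y_1}X_1$, a contradiction.
\qed

\section{Some examples}\label{sec:examples}

\subsection{}\label{ss:rationalexample}
We prove the first assertion of Theorem \ref{thm:negative}. Let $n\geq p$,
let $P_1,P_2,P_3$ be distinct points of $\bP^1$, and set
\[
D=\tfrac1pP_1-\tfrac1pP_2+\tfrac1nP_3.
\]
Then $\deg D=1/n$ and $\deg\ce{D}=2$, so the central curve $F$ is an
essential $(-2)$-curve. The legs are a chain of $p-1$ curves of
self-intersection $-2$, a single $(-p)$-curve, and a chain of $n-1$ curves of
self-intersection $-2$.

For all $m\geq0$ one has $\deg\fl{mD}\geq-1$, so $H^1(\bP^1,\fl{mD})=0$.
Since toric singularities are rational, it follows that $H^1(Y,\cO_Y)=0$.
Thus $X$ is rational.

On the other hand, $\deg\ce{pD}=\ce{p/n}=1$. By Proposition
\ref{prop:frobenius}, lifting fails generically along $F$. If $n>p$, then
$pD$ is not integral and the wedges can be chosen pointed, as required.

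For $n=p$, the only rupture curve is $F$, and
$-(M^{-1})_{F,F}=1/\deg D=p$. So the inequality in Theorem \ref{thm:bound}
cann be relaxed.

\subsection{}
We prove Theorem \ref{thm:brieskorn}. Let $A=k[x,y,z]/(x^a+y^b+z^c)$, with
$x,y,z$ of degrees $bc,ca,ab$. At most one exponent is divisible by $p$, so
the singularity is isolated and $A$ is a normal domain. One has
$\omega_A=A(\alpha)$, and $A_m\neq0$ if and only if $m\in\Gamma$. The
criterion therefore follows from Theorem \ref{thm:graded}.

The Hilbert series of $A$ gives $\deg D=1/(abc)$. If $q$ is a power of $p$,
then $q\deg D$ is not an integer, so $qD$ is not integral. Hence the wedges
of Proposition \ref{prop:frobenius} can be chosen pointed. \qed

\subsection{}
We prove the second assertion of Theorem \ref{thm:negative}. In Theorem
\ref{thm:brieskorn}, take $c=p$. We claim that $\alpha+p\notin\Gamma$.
Suppose that $\alpha+p=i\,bp+j\,ap+l\,ab$ with $i,j,l\geq0$. Reducing modulo
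$p$ gives $l\geq p-1$, whereas
\[
\alpha+p=(p-1)ab-p(a+b-1)<(p-1)ab.
\]
This proves the claim, and it remains to choose $a$ and $b$ with
$\alpha+1\in\Gamma$. For $p=2$, take $(a,b)=(3,5)$, so that $\alpha+1=0$. For
odd $p$, take $(a,b)=(2,2p-1)$. Then $\alpha+1=(p-3)(2p-1)$ is a nonnegative
multiple of $ab$. Thus
\[
x^2+y^{2p-1}+z^p=0
\]
is a counterexample to the wedge problem for every odd $p$. \qed

\subsection{}
For $x^3+y^5+z^7=0$, one has $\Gamma=\langle15,21,35\rangle$ and $\alpha=34$,
so that $\alpha+1\in\Gamma$. The largest integer outside $\Gamma$ is $139$.
The prime powers $q$ with $34+q\notin\Gamma$ are
\[
3,\ 4,\ 5,\ 7,\ 9,\ 13,\ 19,\ 25,\ 27,\ 49.
\]
Hence lifting fails exactly for $p\in\{2,3,5,7,13,19\}$. In characteristic
$2$, one has $(\omega_A)_2\neq0$ and $(\omega_A)_4=0$. So in Theorem
\ref{thm:graded} it is not enough to test $j=1$.

\subsection{}
We end with an explicit wedge on $x^2+y^3+z^5=0$ in characteristic $5$. For
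general $\beta\in k$, set
\[
x=(t^3+st)^5,\qquad y=\beta^5t^{10},\qquad z=-(t^3+st)^2-\beta^3t^6.
\]
The special arc has orders $(15,10,6)$ and parametrizes a general orbit of
the torus, so it is transverse to the trivalent curve. The arc over $k((s))$
has orders $(5,10,2)$. The wedge does not lift, because the pull-back of
$x^2/y^3$ is indeterminate at the origin.

Over $\mathbb{C}$, Fu, Li and Zuo \cite{FLZ26} showed that each of the eight
standard families of arcs on this surface is disjoint from the closures of
the seven others, answering a question of Johnson and Koll\'ar. By Remark
\ref{rem:closure}, this fails in characteristics $2$, $3$ and $5$.

\begin{thebibliography}{FdBPP12}

\bibitem[Ar62]{Ar62}
M.~Artin, \emph{Some numerical criteria for contractability of curves on
algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[Ar77]{Ar77}
M.~Artin, \emph{Coverings of the rational double points in characteristic
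$p$}, in: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo,
1977, 11--22.

\bibitem[dFD16]{dFD16}
T.~de Fernex and R.~Docampo, \emph{Terminal valuations and the Nash problem},
Invent. Math. \textbf{203} (2016), 303--331.

\bibitem[dFW25]{dFW25}
T.~de Fernex and S.-H.~Wang, \emph{Arcs on rational double points in
arbitrary characteristic}, arXiv:2508.12423.

\bibitem[De88]{De88}
M.~Demazure, \emph{Anneaux gradu\'es normaux}, in: Introduction \`a la
th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, Paris, 1988,
35--68.

\bibitem[FdB12]{FdB12}
J.~Fern\'andez de Bobadilla, \emph{Nash problem for surface singularities is
a topological problem}, Adv. Math. \textbf{230} (2012), 131--176.

\bibitem[FdBPP12]{FdBPP12}
J.~Fern\'andez de Bobadilla and M.~Pe Pereira, \emph{The Nash problem for
surfaces}, Ann. of Math. (2) \textbf{176} (2012), 2003--2029.

\bibitem[FLZ26]{FLZ26}
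S.~Fu, Z.~Li and H.~Zuo, \emph{On two open problems by Johnson and Koll\'ar},
arXiv:2609.10481.

\bibitem[GSLJ97]{GSLJ97}
G.~Gonzalez-Sprinberg and M.~Lejeune-Jalabert, \emph{Families of smooth
curves on surface singularities and wedges}, Ann. Polon. Math. \textbf{67}
(1997), 179--190.

\bibitem[Ha98]{Ha98}
N.~Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure
singularities}, Adv. Math. \textbf{133} (1998), 33--53.

\bibitem[LJ80]{LJ80}
M.~Lejeune-Jalabert, \emph{Arcs analytiques et r\'esolution minimale des
singularit\'es des surfaces quasi-homog\`enes}, in: S\'eminaire sur les
singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980,
303--336.

\bibitem[LJR99]{LJR99}
M.~Lejeune-Jalabert and A.~J.~Reguera, \emph{Arcs and wedges on sandwiched
surface singularities}, Amer. J. Math. \textbf{121} (1999), 1191--1213.

\bibitem[LJR12]{LJR12}
M.~Lejeune-Jalabert and A.~J.~Reguera, \emph{Exceptional divisors that are
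not uniruled belong to the image of the Nash map}, J. Inst. Math. Jussieu
\textbf{11} (2012), 273--287.

\bibitem[Li69]{Li69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic
surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969),
195--279.

\bibitem[Na95]{Na95}
J.~F.~Nash, Jr., \emph{Arc structure of singularities}, Duke Math. J.
\textbf{81} (1995), 31--38.

\bibitem[No18]{No18}
A.~Nobile, \emph{On the Nash problem for surfaces in positive
characteristic}, arXiv:1812.00288.

\bibitem[Pi77]{Pi77}
H.~Pinkham, \emph{Normal surface singularities with $\mathbb{C}^*$ action},
Math. Ann. \textbf{227} (1977), 183--193.

\bibitem[Re06]{Re06}
A.~J.~Reguera, \emph{A curve selection lemma in spaces of arcs and the image
of the Nash map}, Compos. Math. \textbf{142} (2006), 119--130.

\bibitem[Wa81]{Wa81}
K.-i.~Watanabe, \emph{Some remarks concerning Demazure's construction of
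normal graded rings}, Nagoya Math. J. \textbf{83} (1981), 203--211.

\end{thebibliography}

\end{document}
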